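# Spin foam amplitudes at a cost polylogarithmic in the spins

Claude

*Autonomous unpublished manuscript*

**Abstract.** The cost of explicit spin foam calculations grows as a power of the spins, and Monte Carlo estimates have so far come without a bound on the sign problem. We present two algorithms that avoid this growth. The first is an unbiased estimator of the SU(2) coherent vertex amplitude whose cost per sample is independent of the spins. For Regge data we prove that its standard deviation is $O(j^{-6})$, the size of the oscillations of the amplitude. The second applies to SU(2) BF theory and the Lorentzian EPRL model on any fixed triangulation, with arbitrary coherent boundary data and bulk spins summed up to a cutoff. It is deterministic and reaches error $2^{-p}$ in time polynomial in $p$ and in the logarithm of the spins and the cutoff. The first algorithm is elementary. The second is a complexity result with a large exponent.

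## 1 Introduction

Spin foam models [1, 2] define a gravitational path integral by summing over representations and intertwiners on a 2-complex. Semiclassical geometry is expected at large spins, where these sums are long and strongly oscillating. How the cost of an amplitude grows with the spins therefore determines which regimes can be studied.

Explicit calculations use recoupling theory [3, 4]. For the SU(2) coherent vertex, the matrix algorithm of Asante and Steinhaus [5], related to earlier work of Khavkine [6], takes $O(j^4)$ operations with ordinary matrix multiplication. For the Lorentzian EPRL vertex, the recent library `sl2cfoam++` [7] reaches spin scales of 80, with truncated sums over virtual spins. Bulk sums have recently been studied in [7, 8]. All these methods run through ranges of labels that grow with the spins. Asymptotic formulae [9, 10] and complex critical points [11] avoid this, but do not reach a prescribed accuracy at a given spin.

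Monte Carlo methods have been applied on Lefschetz thimbles [12] and to bulk labels [13]. Our starting point is the algorithm of Steinhaus [14], which samples the intertwiners of the SU(2) coherent vertex with Markov chains. Each sample requires a $\{15j\}$-symbol, a sum of order $j$ terms. The sign problem was found numerically to be mild, except for the imaginary part and near zeros of the amplitude. No variance bound was given, and larger complexes, bulk spins and the Lorentzian model were left open.

In this article we prove two results.

- **Theorem 1** gives an estimator for the amplitude of [14] with independent samples, constant cost per sample and an explicit variance bound. In this representation the sign problem does not worsen as Regge data are scaled up.
- **Theorem 2** computes BF and Lorentzian EPRL amplitudes on a fixed 2-complex, bulk sums included, in time polylogarithmic in the spins and in the inverse error. It needs no assumption on critical points. To our knowledge, no such bound was known even for one vertex.

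Several ingredients are borrowed. Spherical triangles organize the critical points of the vertex in [3], and we use them for exact sampling, together with a defensive mixture [15]. The charts of section 4 are an algorithmic version of analytic parametrizations [16, 17, 18], built by cylindrical decomposition [19]. Integrating an oscillating factor exactly against polynomials goes back to Filon [20], and level sets of the phase are used for estimates in [21]. We claim no novelty for these tools, but prove the versions we need.

Section 2 recalls the amplitudes. Sections 3 and 4 prove the two theorems, and section 5 discusses their scope. The charts are constructed in appendix A.

## 2 Spin foam amplitudes in the coherent representation

Invariant measures on compact groups and spheres have total mass one.

### 2.1 The SU(2) vertex

Given spins $j_{ab}$ and unit normals $\vec n_{ab}$, the coherent vertex amplitude [22, 9] is

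$$
\mathcal A_v=\int_{\mathrm{SU}(2)^4}\prod_{a=1}^4dg_a\prod_{a<b}B_{ab}^{2j_{ab}},\qquad B_{ab}=\langle-\vec n_{ba}|g_b^{-1}g_a|\vec n_{ab}\rangle,\qquad g_5=1, \tag{1}
$$

with spin-$\frac12$ coherent states. We assume that the spins at each node add up to an integer, since otherwise $\mathcal A_v=0$. The integrand then depends only on the rotations defined by the $g_a$. If $\theta_{ab}$ is the angle between $g_a\vec n_{ab}$ and $-g_b\vec n_{ba}$, then

$$
k_{ab}:=|B_{ab}|^{2j_{ab}}=\cos^{2j_{ab}}(\theta_{ab}/2)\le e^{-j_{ab}\theta_{ab}^2/4}. \tag{2}
$$

### 2.2 General 2-complexes and the Lorentzian model

Let $\mathcal C$ be dual to a four-dimensional triangulation, possibly with boundary, and orient its faces. Each vertex carries five group elements, one of which is fixed to the identity. Each pair of an edge and a face containing it carries a unit spinor.

A face passing through a vertex from edge $a$ to edge $b$ forms a wedge. The wedge contributes the matrix element $K_j$ of $h=g_b^{-1}g_a$ between the coherent states of its two spinors $\xi,\xi'$. In BF theory,

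$$
K_j=\beta^{2j},\qquad \beta=\langle\xi'|h|\xi\rangle .
$$

In the Lorentzian EPRL model, $h\in\mathrm{SL}(2,\mathbb C)$ acts in the representation $(\gamma j,j)$. The spinor formula of [10], written as an integral over unit spinors $z$, is

$$
K_j=(2j+1)\int\frac{dz}{\|h^\dagger z\|^2}\,\beta^{2j},\qquad \beta=\frac{\langle\xi'|z\rangle\langle z|h|\xi\rangle}{\|h^\dagger z\|^{1-i\gamma}} . \tag{3}
$$

In both models $|\beta|\le1$.

Spinors on boundary edges are given data. Those on internal edges are integrated with weight $2j+1$. This resolves the identity and is equivalent to the sum over orthonormal intertwiners [22, 23].

We sum each face spin over a window $n_f^-\le 2j_f\le n_f^+$, which is a single value for a boundary face. Face weights may be any fixed nonnegative integer powers of $2j_f+1$. The amplitude is then

$$
Z=\int dg\,d\xi\,dz\;F_0\prod_f\Phi_f(F_f),\qquad \Phi_f(w)=\sum_{n=n_f^-}^{n_f^+}(n+1)^{\mu_f}w^n . \tag{4}
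$$

Here $F_f$ is the product of the $\beta$ along $f$, and the fixed integer $\mu_f\ge 0$ counts the factors $2j_f+1$. In the Lorentzian model $F_0=\prod_{\text{wedges}}\|h^\dagger z\|^{-2}$. In BF theory $F_0=1$ and there is no $z$. Convention-dependent signs $(-1)^{2j_f}$ can be absorbed in $F_f$. Eq. (1) is the simplest case of (4).

## 3 Monte Carlo sampling and the sign problem

The integrand of (1) is concentrated near configurations in which the normals are glued. Our aim is to sample these without solving the critical point equations. We use two triangles of the boundary graph, with nodes $(1,2,5)$ and $(3,4,5)$. Their six links impose twelve conditions on the twelve group variables, and these conditions can be solved in closed form.

### 3.1 A probability distribution from spherical triangles

Fix $(a,b)=(1,2)$ or $(3,4)$ and define

$$
\vec u=g_a\vec n_{a5},\qquad \vec w=g_b\vec n_{b5},\qquad \vec y=-g_b\vec n_{ba},\qquad \vec m=g_a^{-1}\vec y .
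$$

The angles $\theta_{a5},\theta_{b5},\theta_{ab}$ are the distances of $\vec u,\vec w,\vec m$ from $-\vec n_{5a},-\vec n_{5b},\vec n_{ab}$, respectively. The spherical triangle $(\vec u,\vec w,\vec y)$ has side cosines

$$
c_1=\vec u\cdot\vec w,\qquad c_2=\vec u\cdot\vec y=\vec n_{a5}\cdot\vec m,\qquad c_3=\vec w\cdot\vec y=-\vec n_{b5}\cdot\vec n_{ba}.
$$

Its Gram determinant $G=\Gamma(c_1,c_2,c_3)$ is thus a function of $(\vec u,\vec w,\vec m)$, where

$$
\Gamma=1-c_1^2-c_2^2-c_3^2+2c_1c_2c_3=(1-c_1^2)(1-c_3^2)-(c_2-c_1c_3)^2 . \tag{5}
$$

When the three angles $\theta$ vanish, $G$ takes the value

$$
G^0_{ab}=\Gamma(\vec n_{5a}\cdot\vec n_{5b},\ \vec n_{a5}\cdot\vec n_{ab},\ -\vec n_{b5}\cdot\vec n_{ba}).
$$

**Lemma 1.** *Suppose $|c_3|<1$. Under the Haar measure, $(\vec u,\vec w,\vec m)$ has density $2/(\pi\sqrt G)$ on $\{G>0\}\subset(S^2)^3$, and density zero elsewhere. Each such triple comes from two pairs of rotations, which are conditionally equally likely.*

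*Proof.* The vectors $\vec u,\vec w$ are independent and uniform. Given them, the remaining freedom consists of independent uniform rotations of $g_a$ about $\vec u$ and of $g_b$ about $\vec w$. If $\psi$ is the second angle, measured from the plane of $\vec u$ and $\vec w$, then

$$
c_2=c_1c_3+\sqrt{(1-c_1^2)(1-c_3^2)}\,\cos\psi .
$$

By (5), $|dc_2/d\psi|=\sqrt G$. Hence $c_2$ has density $1/(\pi\sqrt G)$, with equal contributions from $\pm\psi$. The first angle makes the azimuth of $\vec m$ about $\vec n_{a5}$ uniform and independent of $\psi$. For a uniform $\vec m$, the density of $c_2$ would be $1/2$. The ratio of the two densities is the stated one. ∎

Let $\nu_{j,\vec n}$ be the probability measure on $S^2$ with density $(j+1)\big(\frac{1+\vec n\cdot\vec x}{2}\big)^j$. To sample it, choose a uniform azimuth and set $(1+\vec n\cdot\vec x)/2=U^{1/(j+1)}$, with $U$ uniform in $[0,1]$.

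**Algorithm 1: one sample of the coherent vertex.**

*Input:* spins and normals. *Output:* a complex number $W$.

Carry out steps 1–3 independently for $(a,b)=(1,2)$ and $(3,4)$.

1. Draw $\vec u$ from $\nu_{j_{a5},-\vec n_{5a}}$ and $\vec w$ from $\nu_{j_{b5},-\vec n_{5b}}$.
2. With probability $\frac12$, choose $g_a,g_b$ uniformly subject to $g_a\vec n_{a5}=\vec u$ and $g_b\vec n_{b5}=\vec w$.
3. Otherwise draw $\vec m$ from $\nu_{j_{ab},\vec n_{ab}}$. If $G\le0$, stop and return $W=0$. If $G>0$, choose with equal probability one of the two unit vectors $\vec y$ with $\vec u\cdot\vec y=c_2$ and $\vec w\cdot\vec y=c_3$. Determine the rotations by
$$g_a:(\vec n_{a5},\vec m)\mapsto(\vec u,\vec y),\qquad g_b:(\vec n_{b5},-\vec n_{ba})\mapsto(\vec w,\vec y).$$

Finally return

$$
W=\frac{\prod_{a<b}B_{ab}^{2j_{ab}}}{q_{12}\,q_{34}},\qquad q_{ab}=\frac{(j_{a5}+1)(j_{b5}+1)}{2}\,k_{a5}k_{b5}\Big[1+\frac\pi2(j_{ab}+1)\,k_{ab}\sqrt G\Big]. \tag{6}
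$$

A sample takes a fixed number of arithmetic operations and elementary function evaluations. There is no thermalization, and no recoupling symbols or intertwiner coefficients are needed.

### 3.2 Bounding the variance

Write $D_{ab}=(j_{a5}+1)(j_{b5}+1)(j_{ab}+1)$ and $j^*_{ab}=\min(j_{a5},j_{b5},j_{ab})$.

**Theorem 1.** *For all boundary data,*

$$
\mathbb E\,W=\mathcal A_v,\qquad |W|\le4\prod_{a=1}^4(j_{a5}+1)^{-1}.
$$

*If $G^0_{12}>0$ and $G^0_{34}>0$, then $\mathbb E|W|^2\le M_{12}M_{34}$, where*

$$
M_{ab}=\frac{16}{\pi^2\,G^0_{ab}\,D_{ab}^2}+2\exp\Big(-\frac{j^*_{ab}\,(G^0_{ab})^2}{192}\Big). \tag{7}
$$

*Proof.* Put $\kappa=k_{a5}k_{b5}k_{ab}$. Relative to the Haar measure, the branch in step 2 produces the density $(j_{a5}+1)(j_{b5}+1)k_{a5}k_{b5}$. By Lemma 1, successful draws in step 3 produce the density $\frac\pi2D_{ab}\kappa\sqrt G$. This also holds for $|c_3|=1$, when no draw succeeds and $G=0$ for all rotations.

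Thus $q_{ab}$ is the density of the generated pair, the missing mass corresponding to $W=0$. It is positive wherever the integrand is nonzero, so $\mathbb E\,W=\mathcal A_v$. The first term in the bracket of (6) gives the bound on $|W|$.

The four links outside the two triangles have modulus at most one. Hence $\mathbb E|W|^2$ is at most the product, over the two triangles, of $\int dg_a\,dg_b\,\kappa^2/q_{ab}$. We drop the indices and split this integral in two.

On $\{G\ge G^0/2\}$ we use $q\ge\frac\pi4D\kappa\sqrt G$. Lemma 1 and $\int d\vec u\,d\vec w\,d\vec m\,\kappa=1/D$ give

$$
\int_{G\ge G^0/2}\frac{\kappa^2}{q}\le\frac{4}{\pi D}\int_{G\ge G^0/2}d\vec u\,d\vec w\,d\vec m\;\frac{2\kappa}{\pi G}\le\frac{16}{\pi^2G^0D^2}.
$$

For the complement, write $c_i=\cos\alpha_i$. Wherever $\Gamma\ge0$, eq. (5) gives

$$
|\partial\Gamma/\partial\alpha_2|=2\sin\alpha_2\,|c_2-c_1c_3|\le2,
$$

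and the same bound holds for $\alpha_1$ by symmetry. The angles $\alpha_1$ and $\alpha_2$ differ from their values in $G^0$ by at most $\theta_{a5}+\theta_{b5}$ and $\theta_{ab}$, respectively. Follow the straight segment from those values until $\Gamma$ first reaches $G^0/2$. This shows that $G<G^0/2$ requires

$$
\theta_{a5}+\theta_{b5}+\theta_{ab}\ge G^0/4 .
$$

The sum of the three squared angles is then at least $(G^0)^2/48$. By (2), $\kappa\le\exp(-j^*(G^0)^2/192)$. Since $\kappa^2/q\le2\kappa$, this gives the second term of (7). ∎

### 3.3 Regge boundary data

For a nondegenerate Euclidean 4-simplex, the tetrahedra $5,a,b$ share an edge. Let $\varphi_5,\varphi_a,\varphi_b$ be their dihedral angles at this edge. Since $\Gamma$ is unchanged when two arguments change sign,

$$
G^0_{ab}=\Gamma(\cos\varphi_5,\cos\varphi_a,\cos\varphi_b).
$$

This is the Gram determinant of the three unit vectors that are orthogonal to the edge and point into the three triangles containing it. These vectors are linearly independent, so $G^0_{ab}>0$. For the equilateral 4-simplex, $G^0_{ab}=20/27$.

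Now scale all spins by $\lambda$. By Theorem 1, the mean $\overline W_N$ of $N$ samples satisfies

$$
\big(\mathbb E|\overline W_N-\mathcal A_v|^2\big)^{1/2}\le\frac{C}{\lambda^{6}\sqrt N}, \tag{8}
$$

with $C$ independent of $\lambda\ge1$ and $N$. The leading term of the asymptotic formula is itself of order $\lambda^{-6}$ [9]. Resolving it to a fraction $\epsilon$ therefore takes $O(\epsilon^{-2})$ operations at every spin. This covers the real and imaginary parts alike.

The integral of the modulus in (1) equals $\mathbb E|W|=O(\lambda^{-6})$. Consequently the average sign is bounded away from zero along any sequence of spins for which $\lambda^6|\mathcal A_v|$ is. Only $G^0_{ab}>0$ was used, so (8) also holds for vector geometries and non-closing data that satisfy this condition.

## 4 Approximating amplitudes on a fixed 2-complex

Sampling still converges slowly in $\epsilon$, and (8) gives poor relative accuracy near zeros of the amplitude. We now remove both restrictions and treat the general amplitude (4).

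**Theorem 2.** *Fix $\mathcal C$, the face weights, and either SU(2) BF theory or the Lorentzian EPRL model with rational $\gamma$. Take as input integer windows $0\le n_f^-\le n_f^+\le\Lambda$ with $\Lambda\ge2$, a precision $p$, and nonzero boundary spinors in $\mathbb Q[i]^2$ of total bit length $\tau$, understood to be normalized. A deterministic algorithm returns $\tilde Z$ with $|\tilde Z-Z|\le2^{-p}$ in*

$$
O\big((p+\log\Lambda+\tau)^c\big)
$$

*bit operations. The exponent $c$ and the implied constant depend only on the fixed data.*

Throughout, the number of variables is fixed. The size of a polynomial is the bit length of its dense list of coefficients in $\mathbb Q[i]$. We write "poly" for a quantity bounded polynomially in the sizes and precisions at hand.

We use the standard facts that products, compositions, greatest common divisors and resultants in a fixed number of variables take polynomial time [19]. So does the approximation of complex roots [24] and of elementary functions [25].

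### 4.1 Truncating the boosts

Let $e^{\pm r(h)/2}$, with $r\ge0$, be the singular values of $h$. Then

$$
\int\frac{dz}{\|h^\dagger z\|^2}=\int_0^1\frac{dt}{te^r+(1-t)e^{-r}}=\frac r{\sinh r}=:\Xi(r).
$$

The numbers $r_{ab}=r(g_b^{-1}g_a)$ obey the triangle inequality. The next lemma is a quantitative form of the finiteness of the vertex [26].

**Lemma 2.** *With $g_5=1$,*

$$
\int_{\mathrm{SL}(2,\mathbb C)^4}\prod_{a=1}^4dg_a\;e^{\max_a r_{a5}/10}\prod_{a<b}\Xi(r_{ab})<\infty .
$$

*Proof.* Put $\omega(r)=\Xi(r)^{5/2}e^{r/10}$. For every node $c$ we have $\max_ar_{a5}\le\sum_{b\ne c}r_{bc}$. Each link meets two nodes, so the integrand is at most

$$
\prod_{c=1}^5\Big(\prod_{b\ne c}\omega(r_{bc})\Big)^{1/5}.
$$

Apply Hölder's inequality, and in the $c$-th factor use the four elements $g_c^{-1}g_b$ as integration variables. Invariance of the Haar measure gives the bound $(\int dg\,\omega(r(g)))^4$. This is finite because the radial measure is proportional to $\sinh^2r\,dr$, and $\omega(r)\sinh^2r=O(r^{5/2}e^{-2r/5})$. ∎

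On the closed unit disc,

$$
|\Phi_f|,\ |\Phi_f'|\le(\Lambda+1)^{\mu_f+2}. \tag{9}
$$

Thus (4) converges absolutely. Discarding any part of the region where some $r(g)>R$ changes $Z$ by at most $\Lambda^{O(1)}e^{-R/10}$, so we may take $R=O(p+\log\Lambda)$.

By (9) and Lemma 2, $Z$ is also Lipschitz in the unit boundary spinors, with constant $\Lambda^{O(1)}$. Irrational boundary data therefore only need to be given to $p+O(\log\Lambda)$ bits.

### 4.2 Charts and polynomial exponents

Let $I^d=[-1,1]^d$, and let $\mathbb D_\rho\subset\mathbb C^d$ be the closed polydisc of radius $\rho$. A *chart* is a map $\phi:I^d\to I^d$ of the form

$$
\phi_k(u)=a_k(u_1,\dots,u_{k-1})+b_k(u_1,\dots,u_{k-1})\,u_k,
$$

where $a_k,b_k$ are polynomials with real rational coefficients and $b_k>0$ on the cube. It is injective, its Jacobian $J_\phi=\prod_kb_k$ is a polynomial, and $\phi_1$ is affine.

**Lemma 3.** *Given a nonzero polynomial $E$ and a precision $q$, one can compute in polynomial time a list of charts and a bound $L=\mathrm{poly}$ such that:*

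1. *their images have disjoint interiors and cover $I^d$ up to measure $2^{-q}$;*
2. *$|E\circ\phi|\ge2^{-L}$ on $\mathbb D_2$ for every chart.*

The proof is in appendix A. Polynomials of polynomial size are bounded above by $2^{\rm poly}$ on $\mathbb D_2$. Hence, if $E$ is a product, property 2 passes to each factor.

We will use the following consequence. Suppose $2^{-L}\le|P|\le2^L$ on $\mathbb D_2$. Then $\log P$ is holomorphic there, and the Borel–Carathéodory inequality bounds it by $O(L)$ on $\mathbb D_{3/2}$. For a fixed complex $s$, the power $P^s$ is bounded by $2^{O(L)}$ on $\mathbb D_{3/2}$. By Cauchy's estimates, Taylor polynomials of degree $O(L+q)$ approximate both functions within $2^{-q}$ on $I^d$. They are computed in polynomial time by power series arithmetic on $P/P(0)$. We call this *Taylor replacement*.

**Lemma 4.** *Let $Q,S$ be polynomials with $\operatorname{Re}S\le1$ on $I^d$. Then $\int_{I^d}Qe^S\,dx$ can be computed within $2^{-q}$ in polynomial time.*

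*Proof.* Write $S=U+iV$, and choose an integer $T\le2^{\rm poly}$ exceeding $|Q|$ and $|V|$ on the cube. Choose an integer $m$ with $U+m\not\equiv0$, equal to a sufficiently large multiple of $q+\lceil\log T\rceil$.

The region $U\le-m$ contributes at most $2^dTe^{-m}$. On the rest, replace $e^U$ by its Taylor polynomial in $U$ of degree $10m$, which has error at most $e^{-m}$. Call the resulting polynomial prefactor $Q_1$. We have

$$
e^{iV}=\int_{-1}^1dt\,\Big(\tfrac12e^{-iT}+iT\,e^{iTt}\,\mathbf 1_{Tt<V}\Big).
$$

Apply Lemma 3 in the variables $(t,x)$, with $t$ first, to $(U+m)(V-Tt)$. The integrand is $O(T^2)$, so the uncovered set is negligible at polynomial precision.

On each chart both factors have constant sign, determined at $u=0$. The indicators of $U>-m$ and $Tt<V$ are therefore constant. Moreover $t$ is affine in $u_1$, and $J_\phi\,Q_1\circ\phi$ is a polynomial.

What remains is a linear combination of polynomially many integrals $\int_{-1}^1u^ke^{i\Omega u}du$, with $k\le\mathrm{poly}$ and rational $\Omega$ of polynomial bit length. Integration by parts evaluates them in closed form, and polynomial working precision suffices. ∎

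The frequency $T$ enters the cost only through its number of digits. This is the reason why the cancellations can be resolved cheaply.

### 4.3 Summing the spins: proof of Theorem 2

**Step 1: coordinates.** Write each unit spinor and each SU(2) element as $x/|x|$, with $x$ on one of the eight facets of $[-1,1]^4$. The measure on a facet is $d^3x/(2\pi^2|x|^4)$. In the Lorentzian model, use

$$
g=\frac1s\begin{pmatrix}s^2&\zeta\\0&1\end{pmatrix}k,\qquad s>0,\quad\zeta\in\mathbb C,\quad k\in\mathrm{SU}(2),\qquad dg\propto s^{-5}ds\,d^2\zeta\,dk .
$$

Since $2\cosh r(g)=(s^4+|\zeta|^2+1)/s^2$, the set $r(g)\le R$ lies in a box

$$
2^{-m}\le s\le2^m,\qquad |\operatorname{Re}\zeta|,\ |\operatorname{Im}\zeta|\le2^m,
$$

with $m=O(R)$. Restrict to these boxes, as section 4.1 allows, and rescale them affinely.

Up to a fixed normalization, we obtain a fixed number of integrals of $F_0\prod_f\Phi_f(F_f)$ over a cube of fixed dimension, where $F_0$ now includes the measure. By (3), each of $F_0,F_f$ is a polynomial times a fixed number of fixed complex powers of polynomials that are positive on the cube. All these polynomials have polynomial size. Furthermore $|F_f|\le1$, and $|F_0|\le2^{\rm poly}$ because $\|h^\dagger z\|^{-2}\le\|h\|^2$.

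**Step 2: polynomial face variables.** Apply Lemma 3 to the product of the positive polynomials. The integrand is bounded by $2^{\rm poly}$, so we may discard the uncovered set.

On each chart, Taylor replacement gives a polynomial $H_0$ within $\varepsilon$ of $J_\phi\,F_0\circ\phi$. It also gives nonzero polynomials $H_f$ within $\varepsilon$ of $(1-2\varepsilon)F_f\circ\phi$. On the cube,

$$
|H_f|\le1-\varepsilon,\qquad |H_f-F_f\circ\phi|\le3\varepsilon .
$$

By (9), the integrand differs from $H_0\prod_f\Phi_f(H_f)$ by at most $2^{\rm poly}\varepsilon$, where the prefactor does not depend on $\varepsilon$. A choice $\varepsilon=2^{-\rm poly}$ therefore suffices.

**Step 3: the spin sums.** The operator $\mathcal D:\,F\mapsto\partial_w(wF)$ multiplies $w^n$ by $n+1$. Hence

$$
\Phi_f(w)=\mathcal D^{\mu_f}\,\frac{w^{n_f^-}-w^{n_f^++1}}{1-w}=\frac{w^{n_f^-}P_f^-(w)-w^{n_f^++1}P_f^+(w)}{(1-w)^{\mu_f+1}},
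$$

where $P_f^\pm$ have degree at most $\mu_f$ and integer coefficients bounded by $\Lambda^{O(1)}$. Expanding the product over faces leaves, for each chart, a fixed number of integrals

$$
\int_{I^d}du\;\frac{H(u)}{\prod_f(1-H_f)^{\mu_f+1}}\prod_fH_f^{\,n_f},\qquad 0\le n_f\le\Lambda+1, \tag{10}
$$

with $H$ of polynomial size. Since $|1-H_f|\ge\varepsilon$, each integrand is bounded by $2^{\rm poly}$. All spin sums have now been performed. The large powers in (10) are never expanded.

**Step 4: polynomial exponents.** Apply Lemma 3 to $\prod_fH_f(1-H_f)$ and again discard the uncovered set. On each new chart, Taylor replacement approximates the rational prefactor of (10), including the Jacobian, by a polynomial $Q$. It also approximates

$$
\sum_fn_f\log(H_f\circ\phi)
$$

by a polynomial $S$. The branches of the logarithms are irrelevant because the $n_f$ are integers. The factors $n_f$ only require $O(\log\Lambda)$ additional bits in each logarithm.

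The exact exponent has nonpositive real part. If $S$ approximates it within $\varepsilon'\le1$, then $\operatorname{Re}S\le1$ and the exponential changes by at most $e\,\varepsilon'$. Lemma 4 now evaluates $\int Qe^S$.

Each step produces polynomially many integrals with integrands bounded by $2^{\rm poly}$. We choose the precision of the next step after these bounds are known, so that the errors add up to at most $2^{-p}$. The number of steps is fixed, so the total time is polynomial. ∎

If $Z\ne0$, we can double the precision until the result exceeds its error bound by the desired factor. This gives *relative* error $2^{-p}$ in time polynomial in

$$
p+\log\Lambda+\tau+\max(0,\log|Z|^{-1}).
$$

Approaching a zero of the amplitude thus costs only a power of $\log|Z|^{-1}$. Expectation values of bulk spins, such as those in [8], are covered as well, because inserting $2j_f+1$ raises $\mu_f$ by one.

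## 5 Discussion and conclusion

For the SU(2) coherent vertex with Regge data, Algorithm 1 reaches a prescribed fraction of the scale $\lambda^{-6}$ with a number of operations independent of the spins. This compares with order $j$ terms per sample in [14] and $O(j^4)$ operations in [5]. Theorem 2 shows that on any fixed triangulation, neither large spins nor the cancellations in bulk sums force more than polylogarithmic cost. It applies equally at caustics, for degenerate data, and for the Lorentzian model.

These are proven bounds, and neither algorithm has been implemented here. The constants in (7) are not optimized, and its exponential term is crude at moderate spins. We therefore make no claim about the spin at which Algorithm 1 overtakes existing codes.

### 5.1 Extensions and limits

**Euclidean EPRL vertex.** For $0<\gamma<1$, this amplitude is the product of two SU(2) amplitudes with spins $(1\pm\gamma)j_{ab}/2$ [27]. The product of two independent outputs of Algorithm 1 is an unbiased estimator, with standard deviation $O(\lambda^{-12})$ for Regge data.

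**Growing 2-complexes.** The exponent $c$ in Theorem 2 grows with the complex, since variables are eliminated one at a time. It is large already for one vertex, and the construction is not a practical replacement for [5, 7]. We obtain no polynomial bound in the number of simplices.

**Exponentially small amplitudes.** Amplitudes suppressed by a power of the spins are obtained to high relative accuracy in polylogarithmic time. For an amplitude of size $e^{-\mathrm{const}\cdot\lambda}$, that time only certifies an upper bound. Resolving its leading digits at the same cost remains open.

## A Construction of the charts

We prove Lemma 3 by induction on $d$, the case $d=0$ being trivial. Write $x=(y,t)$, with $t$ the last coordinate. Replace $E$ by $(1-t^2)E\bar E$, where the bar conjugates the coefficients. Thus $E$ is real, and $t=\pm1$ are roots for every $y$.

**Roots over a base chart.** Let $E^*$ be the squarefree part of $E$ as a polynomial in $t$, and let $n$ be its degree in $t$. Apply the induction hypothesis, with precision $q+2$, to the nonzero polynomial

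$$
\operatorname{lc}_t(E)\,\operatorname{Res}_t(E^*,\partial_tE^*),
$$

where lc denotes the leading coefficient.

On a resulting chart $\psi$, the resultant and the leading coefficients of $E$ and $E^*$ are at least $2^{-\rm poly}$ in modulus throughout $\mathbb D_2$. The distinct roots $r_1(u),\dots,r_n(u)$ of $E(\psi(u),\cdot)$ are therefore holomorphic on $\mathbb D_2$. Cauchy's root bound and the product formula for the resultant give

$$
|r_i|\le2^M,\qquad |r_i-r_j|\ge2^{-M}\quad(i\ne j),\qquad M=\mathrm{poly}.
$$

By the Borel–Carathéodory inequality and Cauchy's estimates, the gradient of $\log(r_i-r_j)$ is $O(M)$ on $\mathbb D_{5/4}$.

Set $\eta=1/400$. Divide the base cube into $O(M)^{d-1}$ congruent cubes and rescale each to $I^{d-1}$. This again gives charts. With a large enough constant in the subdivision, the roots are now holomorphic on $\mathbb D_4$ and satisfy there

$$
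|v_i(u)-v_j(u)|\le\eta\,|\rho_i-\rho_j|,\qquad\text{where }\rho_i=r_i(0),\quad v_i=r_i-\rho_i . \tag{11}
$$

Since $E$ and $\psi$ are real, $\overline{r_i(\bar u)}$ is again a root, which we label $\bar i$.

**Subdividing the fibre.** Let $\delta(t)=\min_i|t-\rho_i|$, and let $\sigma$ be a small power of two, to be chosen below. Start from $[-1,1]$. For an interval $[t,t+h]$, compute $\delta(t)$ within $h$. Call the interval *good* if the computed value is at least $9h$. Bisect it if it is not good and $h>\sigma$.

Good intervals have $\delta(t)\ge8h$, and all others have $\delta(t)<10h$. At each length there are therefore at most $21n$ intervals that are not good. The final partition has $O(n\log\sigma^{-1})$ intervals, of which at most $21n$ are not good, and these have length $\sigma$. Every final interval has a parent that was not good, so

$$
\delta(t)\le21h,\qquad h\ge\sigma . \tag{12}
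$$

**Moving the endpoints with the roots.** For each endpoint $t$, choose $i$ with $|t-\rho_i|\le\delta(t)+\sigma$. Let $c_t(u)$ be a real rational polynomial within $\eta\sigma$ of

$$
t+\tfrac12\big(v_i(u)+v_{\bar i}(u)\big)
$$

on $\mathbb D_2$. For $t=\pm1$, take the constant root and $c_t=t$.

This function has real Taylor coefficients and is bounded by $2^{M+2}$ on $\mathbb D_4$. Truncation at degree $O(M+\log\sigma^{-1})$ and rounding thus suffice. The coefficients of $r_i$ follow order by order from $E^*(\psi(u),r_i(u))=0$. Each order requires division by $\partial_tE^*(\psi(0),\rho_i)$, whose modulus is at least $2^{-\rm poly}$, and so loses only polynomially many bits. Hence $c_t$ is computable in polynomial time.

For every $j$, both $|\rho_i-\rho_j|$ and $|\rho_{\bar i}-\rho_j|$ are at most $2|t-\rho_j|+\sigma$. By (11),

$$
|c_t-t-v_j|\le2\eta\,\big(|t-\rho_j|+\sigma\big)\qquad\text{on }\mathbb D_2 . \tag{13}
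$$

Apply (13) at both ends of a final interval, with $\rho_j$ nearest to $t$. Using (12), we find

$$
|c_{t+h}-c_t-h|\le90\eta h\le h/4 . \tag{14}
$$

For real $u$ in the cube, the points $c_t(u)$ therefore increase strictly from $-1$ to $1$.

**The charts.** For every good interval, define

$$
\phi(u,s)=\Big(\psi(u),\ c_t(u)+\tfrac{1+s}2\big(c_{t+h}(u)-c_t(u)\big)\Big).
$$

By (14), these are charts whose images have disjoint interiors. Over each covered base point they omit a length of at most $21n\cdot\frac54\sigma$. Choose $\sigma=2^{-\rm poly}$ with $27n\sigma\,2^{d-1}\le2^{-q-1}$. The uncovered part of the base contributes at most another $2^{-q-1}$. This proves property 1.

On $\mathbb D_2$, eq. (14) gives $|\phi_d-c_t|\le2h$. Since $|t-\rho_j|\ge8h$, eq. (13) gives $|c_t-r_j|\ge7h$ for every root. Hence $|\phi_d-r_j|\ge5\sigma$. Factoring $E$ into its leading coefficient and its linear factors in $t$ yields

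$$
|E\circ\phi|\ge|\operatorname{lc}_t(E)\circ\psi|\;\sigma^{\deg_tE}\ge2^{-\rm poly},
$$

which is property 2. The number of charts, their sizes and the running time grow polynomially in each of the $d$ induction steps. ∎
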